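\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\SC}{\mathscr{C}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\mmod}{\operatorname{mod}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\hH}{\widehat{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{s}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

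\title[Equidistribution in $\tau$-categories]{On equidistribution of closed subcategories in $\tau$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two dual closure conditions on subcategories of a finite $\tau$-category in the sense of Iyama. One is tested by projective objects and the other by injective objects. We construct a bijection between the two kinds of subcategories which preserves the number of indecomposable objects. Consequently, quotient-closed and submodule-closed subcategories are equidistributed over every artinian ring of finite representation type. Enomoto conjectured this for finite dimensional algebras. The analogous statements hold for lattices over orders of finite lattice type and for functorially finite torsion classes of finite type. The proof needs no base field, no duality and no symmetrizability. It rests on an action of a possibly non-crystallographic braid monoid whose coefficients form frieze patterns.
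\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Subcategories closed under quotients, and those closed under submodules, have been studied since the work of Auslander and Smal\o\ \cite{AS}. For a Dynkin quiver, Oppermann, Reiten and Thomas \cite{ORT} identified the quotient-closed subcategories with the elements of the Weyl group. The indecomposable modules missing from such a subcategory form a leftmost reduced subword of the Auslander--Reiten quiver. Thus both kinds of subcategories are counted by the Poincar\'e polynomial.

Enomoto \cite[Conjecture 1.2]{E} conjectured that the equality of the two counts persists for every representation-finite algebra over a field. That is, for each $i$ there should be as many quotient-closed subcategories with $i$ indecomposable objects as there are submodule-closed ones. He proved this for several classes of algebras and checked further cases by computer.

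The same question makes sense for artinian rings and for lattices over orders, where the two kinds of subcategories are the right and the left rejective subcategories of Iyama \cite{I2}. New difficulties appear there. Over an artinian ring the valuation of the Auslander--Reiten quiver need not be invariant under translation, and non-crystallographic Coxeter diagrams occur \cite{DRS,Sc}. Over an order the radical is not nilpotent, and the quiver may have loops.

All these categories are $\tau$-categories in the sense of \cite{I1}, and we treat the problem in that generality. The terms below are explained in Section~\ref{Sec:Prelim}.

\begin{definition}
Let $\SC$ be a $\tau$-category. A subcategory $\SX$ of $\SC$ is called
\begin{itemize}
\item[$1.$] \emph{$P$-closed} if it contains every indecomposable $X$ such that all morphisms from projective objects to $X$ factor through $\SX$;
\item[$2.$] \emph{$I$-closed} if it contains every indecomposable $X$ such that all morphisms from $X$ to injective objects factor through $\SX$.
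\end{itemize}
\end{definition}

\begin{theorem}[Theorem~\ref{Main}]
Let $\SC$ be a finite $\tau$-category. There is a bijection
\[\{\text{$P$-closed subcategories of }\SC\}\longleftrightarrow\{\text{$I$-closed subcategories of }\SC\}\]
which preserves the number of indecomposable objects.
\end{theorem}

\begin{corollary}[Corollaries~\ref{Rings}, \ref{Orders} and \ref{Torsion}]
In each of the following cases the two families contain equally many subcategories with any given number of indecomposable objects.
\begin{itemize}
\item[$1.$] The quotient-closed and the submodule-closed subcategories of $\mmod\La$, for an artinian ring $\La$ of finite representation type.
\item[$2.$] The subcategories closed under factor lattices and those closed under pure sublattices, for an order of finite lattice type over a complete discrete valuation ring.
\item[$3.$] The subcategories of $\Fac M$ closed under admissible quotients and those closed under admissible subobjects, for a support $\tau$-tilting module $M$ such that $\Fac M$ has finitely many indecomposable objects.
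\end{itemize}
\end{corollary}

Enomoto's conjecture is the special case of the first statement in which $\La$ is finite dimensional over a field.

To prove the theorem we attach a Coxeter system, usually of infinite rank, to the $\Z$-cover of the Auslander--Reiten quiver. The complement of a subcategory spells a periodic bi-infinite word. We show that this word is reduced for $P$-closed and for $I$-closed subcategories. The two kinds of subcategories then give the earliest and the latest way of crossing the same walls.

The use of leftmost subwords comes from \cite{ORT}. The operators of Section~\ref{Sec:Knitting} are a graded form of the numbers game of Mozes \cite{Mo}, with coefficients that vary along the quiver. Their rank two theory is that of dimension sequences \cite{DRS} and friezes \cite{CC}, and their positivity follows from the classical induction in \cite[Theorem 5.4]{Hu}. The term \emph{straight} is borrowed from \cite{HN}.

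Section~\ref{Sec:Prelim} collects the results that we quote. Section~\ref{Sec:Coxeter} constructs the Coxeter system, and Section~\ref{Sec:Knitting} characterizes leftmost subwords by knitting. In Section~\ref{Sec:Straight} we describe the $P$-closed subcategories. Section~\ref{Sec:Bijection} contains the dual statements and the bijection, and Section~\ref{Sec:App} the applications.

\section{Preliminaries}\label{Sec:Prelim}

Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. For a Krull--Schmidt category $\SC$ we write $\ind\SC$ for the set of isomorphism classes of indecomposable objects, $J$ for the radical, and $\Irr=J/J^2$. The ideal of morphisms factoring through a subcategory $\SX$ is denoted by $[\SX]$.

\begin{s}{\sc $\tau$-categories.} We use the following form of Iyama's definition, see \cite[\S2]{I1} and \cite[\S4]{IW}.\end{s}

\begin{definition}
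A Krull--Schmidt category $\SC$ is a \emph{$\tau$-category} if every $X\in\ind\SC$ admits complexes
\[\tau X\to\theta X\to X,\qquad X\to\theta^-X\to\tau^-X\]
with the following properties.
\begin{itemize}
\item[$(i)$] They induce minimal projective presentations of $J(-,X)$ and $J(X,-)$.
\item[$(ii)$] If $\tau X\ne0$, then $\tau X$ is indecomposable and the first complex of $X$ is the second complex of $\tau X$. The dual statement holds if $\tau^-X\neq0$.
\end{itemize}
We call $X$ \emph{projective} if $\tau X=0$ and \emph{injective} if $\tau^-X=0$. In this paper $\SC$ is called \emph{finite} if $\ind\SC$ is finite and $\bigcap_n(J^n+[\SX])=[\SX]$ for every subcategory $\SX$.
\end{definition}

The last condition holds if $J$ is nilpotent. By Krull's intersection theorem, it also holds if the endomorphism ring of an additive generator is module-finite over a commutative noetherian local ring. The opposite of a finite $\tau$-category is a finite $\tau$-category.

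\begin{theorem}[{\cite[Theorems 4.1 and 7.1]{I1}, \cite[1.4]{I2}; see also \cite[\S4]{IW}}]\label{Ladder}
Let $\SX$ be a subcategory of a $\tau$-category $\SC$, let $D=\ind\SC\setminus\ind\SX$, and let $P\in D$. In the free abelian group on $D$ define
\[a_{-1}=0,\qquad a_0=P,\qquad a_n=(\theta^-a_{n-1}-\tau^-a_{n-2})_+\quad(n\ge1).\]
Here summands in $\SX$ are discarded, and $(-)_+$ replaces negative coefficients by zero. Then $X\in D$ occurs in $a_n$ if and only if
\[(J^n+[\SX])(P,X)\neq(J^{n+1}+[\SX])(P,X).\]
\end{theorem}

This is the ladder formula for the $\tau$-category $\SC/[\SX]$. In that category $\tau^-Y$ is replaced by $0$ when $\theta^-Y\in\SX$. This does not affect the recursion, since $\tau^-Y$ then receives no positive contribution.

\begin{s}{\sc Coxeter groups.}
Let $(W,S)$ be a Coxeter system, with $S$ possibly infinite. We write $\ell$ for the length, $\le$ for the Bruhat order, and $d(a,b)=\ell(a^{-1}b)$. Let $V$ be the geometric representation, with basis $(\alpha_s)_{s\in S}$. For $T\subseteq S$ let $V_T$ be spanned by the $\alpha_s$ with $s\in T$.

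A \emph{wall} is a pair of opposite roots, and $\Sep(a,b)$ is the set of walls separating $a$ and $b$. The walls of a coset $aW_T$ are those lying in $aV_T$. Besides the exchange condition and Matsumoto's theorem, we use the following facts from \cite{AB,BB}.
\begin{itemize}
\item[(C1)] The set $\Sep(a,b)$ has $d(a,b)$ elements, and $\Sep(a,c)$ is the symmetric difference of $\Sep(a,b)$ and $\Sep(b,c)$.
\item[(C2)] The coset $aW_T$ has a unique element $p$ nearest to a given $b$, the \emph{projection} of $b$. It satisfies $d(a,b)=d(a,p)+d(p,b)$, and $p^{-1}b$ is the minimal element of $W_Ta^{-1}b$. Two elements that are separated by no wall of $aW_T$ have the same projection.
\item[(C3)] The map sending $x$ to the minimal element of $W_Tx$ preserves the Bruhat order.
\end{itemize}
\end{s}

\section{The Coxeter system of a $\tau$-category}\label{Sec:Coxeter}

From now on $\SC$ is a finite $\tau$-category. Let $H$ be the quiver with vertex set $\ind\SC\times\Z$ and with an arrow $(X,t)\to(Y,t+1)$ whenever $\Irr(X,Y)\ne0$. The \emph{weight} of this arrow is the multiplicity of $Y$ in $\theta^-X$. The vertex $x=(X,t)$ has \emph{time} $t(x)=t$, and it is called projective if $X$ is. Otherwise we put $\tau x=(\tau X,t-2)$.

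Let $S$ be the set of $\tau$-orbits in $H$, and let $s(x)$ be the orbit of $x$. The times of the vertices of an orbit form an interval in $2\Z$ or in $2\Z+1$. Two orbits are \emph{adjacent} if an arrow joins them. Adjacent orbits have opposite parity.

Fix adjacent orbits $s,s'$. Let $z_i$ be the vertex of $s\cup s'$ at time $i$, when there is one. The integers $i$ for which both $z_{i-1}$ and $z_i$ exist form an interval. For each such $i$ there is an arrow $z_{i-1}\to z_i$. Indeed, there is at least one such arrow, and the meshes propagate it in both directions. Let $e_i$ be its weight.

We write $K[i,j]$ for the continuant of $e_i,\dots,e_j$. Thus
\[K[i,i-2]=0,\qquad K[i,i-1]=1,\qquad K[i,j]=e_jK[i,j-1]-K[i,j-2].\]
Its \emph{length} is $j-i+1$. For $i<j$ we have the usual identity
\begin{equation}\label{det}
K[i,j-1]\,K[i+1,j]-K[i,j]\,K[i+1,j-1]=1.
\end{equation}

\begin{lemma}\label{Label}
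There is $m=m(s,s')\in\{3,4,\dots,\infty\}$ such that all continuants of $(e_i)$ of length less than $m-1$ are positive. If $m<\infty$, there are continuants of length $m-1$, and all of them vanish. The number $m$ is the same for $\SC$ and for $\SC^{\rm op}$.
\end{lemma}

\begin{proof}
Let $Z_i$ be the object underlying $z_i$. Put $F_i=\End(Z_i)/J$ and $M_i=\Irr(Z_i,Z_{i+1})$. Then $M_i$ is an $F_{i+1}$-$F_i$-bimodule of left dimension $e_{i+1}$. Its right dimension $e_i'$ is the multiplicity of $Z_i$ in $\theta Z_{i+1}$. So $e'_i=e_i$ whenever $z_{i-1}$ and $z_{i+1}$ both exist.

In that case consider the mesh $Z_{i-1}\to Z_i^{e_i}\oplus E\to Z_{i+1}$. Its components $f_l\colon Z_{i-1}\to Z_i$ and $g_l\colon Z_i\to Z_{i+1}$ give $F_i$-bases of $M_{i-1}$ and $M_i$. Every endomorphism of an end term extends to the mesh. By minimality, an endomorphism of the mesh is invertible at one end if and only if it is invertible at the other. This identifies $F_{i-1}$ with $F_{i+1}$, and
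\[\omega_i=\sum_l g_l\otimes f_l\in M_i\otimes_{F_i}M_{i-1}\]
commutes with this division ring. Hence $\omega_i$ identifies the bimodule $M_i$ with $\Hom_{F_i}(M_{i-1},F_i)$.

Let $N_{i,j}$ be the quotient of $M_{j-1}\otimes\dots\otimes M_i$ by the relations $\omega_l$ for $i<l<j$, with $N_{i,i}=F_i$. These are the components of a noncommutative symmetric algebra, compare \cite{VdB}. For $j>i$ there is an exact sequence
\[N_{i,j-1}\xrightarrow{\ \iota\ }M_j\otimes N_{i,j}\longrightarrow N_{i,j+1}\longrightarrow0,\]
where $\iota$ is adjoint to the multiplication $M_{j-1}\otimes N_{i,j-1}\to N_{i,j}$.

We now use the reflection argument of \cite{DRS}. The representation $(N_{i,i},N_{i,i+1})$ of the bimodule $M_i$ is indecomposable. Suppose that $(N_{i,j-1},N_{i,j})$ is indecomposable and $N_{i,j}\neq0$. Then $\iota$ is injective, because its kernel splits off. So $(N_{i,j},N_{i,j+1})$ has the same endomorphism ring, and it is indecomposable too. It follows that $N_{i,j}$ has left dimension $K[i+1,j]$, provided $N_{i,l}\ne0$ for $i\le l<j$. Symmetrically, its right dimension is the continuant of $e'_i,\dots,e'_{j-1}$, provided $N_{l,j}\neq0$ for $i<l\le j$.

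If no $N_{i,j}$ vanishes, put $m=\infty$. Otherwise let $c\ge2$ be minimal such that some $N_{i,i+c}$ vanishes, and put $m=c+1$. Both dimension formulas then hold whenever $j-i\le c$. In particular, the left dimension of $N_{i,i+c}$ equals the right dimension of $N_{i+1,i+c+1}$ when both are defined. Hence all $N_{i,i+c}$ vanish. This proves the statements on continuants. The definition of $m$ is self-dual.
\end{proof}

\begin{lemma}\label{Extend}
The sequence $(e_i)$ extends to a sequence of positive integers indexed by $\Z$ in which all continuants of length less than $m-1$ are positive and, if $m<\infty$, all continuants of length $m-1$ vanish.
\end{lemma}

\begin{proof}
By symmetry it suffices to add one term after a last term $e_r$. If $m=\infty$, any sufficiently large $e_{r+1}$ works.

Otherwise let $K[i,r]=0$ have length $m-1$. By \eqref{det} we have $K[i+1,r]=1$. Put $e_{r+1}=K[i+1,r-1]>0$, so that $K[i+1,r+1]=0$. Now apply
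\[K[j,r]\,K[j+1,r+1]=1+K[j,r+1]\,K[j+1,r]\]
for $j=i+1,\dots,r$ in turn. It shows that all shorter continuants ending at $r+1$ are positive.
\end{proof}

Let $(W,S)$ be the Coxeter system with labels $m(s,s')$ for adjacent orbits and $2$ for distinct non-adjacent orbits. The shift $(X,t)\mapsto(X,t+1)$ induces an automorphism $\gamma$ of $(W,S)$. Let $S_t$ be the set of orbits having a vertex at time $t$. It is in bijection with $\ind\SC$, and its elements commute. Put
\[S_{<k}=\bigcup_{t<k}S_t,\qquad S_{\ge k}=\bigcup_{t\ge k}S_t.\]

\begin{example}
Schofield \cite{Sc} constructed a hereditary artinian ring with two simple modules and five indecomposable modules. Its Auslander--Reiten quiver is a path whose weights are consecutive terms of the cyclic sequence $(3,1,2,2,1)$. The weights are not invariant under translation, and the label is $m=5$.
\end{example}

\section{Knitting and leftmost subsets}\label{Sec:Knitting}

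Prolong every orbit in both directions. This gives a set $\hH\supseteq H$ consisting of the pairs $(s,t)$ where $t$ has the parity of $s$. For adjacent $s,s'$ draw all arrows $(s,t-1)\to(s',t)$, weighted by a fixed extension as in Lemma~\ref{Extend}. We write $e(x,y)$ for the weight of $x\to y$, and $(s,t)^{\pm}=(s,t\pm2)$. By Section~\ref{Sec:Coxeter}, $H$ is a full subquiver of $\hH$.

Consider the functions $\hH\to\Z$ that have finite support on each orbit. Let $\delta_x$ be the indicator function of $x$. Let $p_s$ be the operator that keeps the values on the orbit $s$ and sets the others to zero. Define
\[\partial\delta_x=\delta_x-\sum_{x\to y}e(x,y)\delta_y+\delta_{x^+},\qquad R_s=1-\partial p_s.\]
Looking at the earliest time in the support, we see that $\partial$ is injective on finitely supported functions. When $R_s$ is applied to $n$, we say that $p_sn$ is \emph{fired}.

\begin{proposition}\label{Braid}
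For a reduced expression $w=s_1\cdots s_r$, the operator $R_w=R_{s_r}\cdots R_{s_1}$ depends only on $w$. If $n\ge0$, then
\[p_sR_wn\ge0\ \text{ if }\ ws>w,\qquad p_sR_wn\le0\ \text{ if }\ ws<w.\]
\end{proposition}

\begin{proof}
Operators of non-adjacent orbits commute. Let $s,s'$ be adjacent, and apply $R_s,R_{s'},R_s,\dots$ in this order, numbering the steps from $0$. The fired functions depend only on the initial values on $s\cup s'$.

Start from $\delta_{z_i}$. If $z_i$ lies in $s$, then step $j$ fires $K[i+1,i+j]\delta_{z_{i+j}}$. If $z_i$ lies in $s'$, then step $0$ fires zero and the same functions are fired one step later. Suppose that $m<\infty$. Continuants of length $m-1$ vanish, so in both cases the first $m$ steps fire a total of
\[\sum_{j=0}^{m-2}K[i+1,i+j]\,\delta_{z_{i+j}}.\]
This proves the braid relation, and Matsumoto's theorem gives the first claim.

Let $ws>w$. We argue by induction on $\ell(w)$, the case $w=1$ being clear. Choose $s'$ with $ws'<w$. Write $w=vu$ with $u\in W_{\{s,s'\}}$ and $v$ minimal in $wW_{\{s,s'\}}$. By induction $R_vn$ is non-negative on $s\cup s'$. If $s,s'$ are not adjacent, we are done. Otherwise $us$ is an alternating word of length at most $m$. The computation above then involves only continuants of length at most $m-1$, and these are non-negative.

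Finally, let $w=w's$ with $w'<w$. Then $p_sR_wn$ is the function $-p_sR_{w'}n$ shifted by two units of time, so it is non-positive.
\end{proof}

Fix a total order on $\hH$ refining time. A finite subset $U\subseteq H$ spells a word in $S$. Its product $w(U)$ does not depend on the chosen order. We call $U$ \emph{reduced} if this word is reduced. Subscripts such as $U_{<x}$ and $U_{[k,N)}$ denote the parts of $U$ cut out by the order and by time.

For any $U\subseteq H$ and $z\in\hH$, define $\la^z_U\colon\hH\to\Z$ to be zero at times before $t(z)$ and to satisfy the knitting rule
\begin{equation}\label{knit}
\la_U^z(x)=\delta_z(x)+\sum_{y\to x,\ y\in U}e(y,x)\la_U^z(y)-\mathbf 1_U(x^-)\,\la_U^z(x^-).
\end{equation}
If $z\notin U$, then $\la^z_U$ vanishes on $U$.

\begin{lemma}\label{Top}
Let $U\subseteq H$ be finite and reduced. Assume that no element of $U$ precedes $z$ in the orbit of $z$. For $y\in U$ put $f_y=p_{s(y)}R_{w(U_{<y})}\delta_z$.
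\begin{itemize}
\item[$1.$] The function $f_y$ is supported at times at most $t(y)$, and $f_y(y)=\la^z_U(y)$.
\item[$2.$] If $x\in H$ is larger than all elements of $U$, then $\la_U^z(x)=(R_{w(U)}\delta_z)(x)$. This number is non-negative if $U\cup\{x\}$ is reduced, and non-positive otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|U|$. Suppose that the first statement holds for $U$, let $x$ be as in the second, and put $t=t(x)$. We have
\[R_{w(U)}\delta_z=\delta_z-\partial L,\qquad L=\sum_{y\in U}f_y.\]
Elements of $U$ at time $t$ do not affect the orbit of $x$, so we may omit them. Then $L$ vanishes at times at least $t$, and it equals $\mathbf 1_U\la_U^z$ at times $t-1$ and $t-2$. Evaluation at $x$ gives \eqref{knit}, and the signs follow from Proposition~\ref{Braid}.

Moreover, $\partial L$ vanishes on the orbit of $x$ after time $t$. This gives the first statement for $U\cup\{x\}$ whenever that set satisfies the hypotheses.
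\end{proof}

Let $G\subseteq H$ be a finite set meeting each orbit in an interval. Its \emph{sources} are the first vertices of these intervals. A subset $U\subseteq G$ is \emph{leftmost} in $G$ if it is reduced and, for all $y\in G\setminus U$, the generator $s(y)$ is not a left descent of $w(U_{>y})$.

By the exchange condition, the lexicographically first reduced subset of $G$ with a given product is leftmost. When $G=H_{[k,N)}$, being leftmost means that for each $t\in[k,N)$ the element $w(U_{[t+1,N)})$ has no left descent in $S_t$.

\begin{proposition}\label{Leftmost}
A reduced subset $U\subseteq G$ is leftmost if and only if for every $x\in U$ there is a source $b$ of $G$ with $\la^b_U(x)>0$.
\end{proposition}

\begin{proof}
Suppose that $U$ is not leftmost. The exchange condition gives $y\in G\setminus U$ and $x\in U_{>y}$ such that $U_{\le x}$ and $U_{<x}\cup\{y\}$ are reduced and have the same product. Let $b$ be a source. Since $\partial$ is injective, the two words fire the same total function when applied to $\delta_b$. By Lemma~\ref{Top}, its value at $x$ is $\la^b_U(x)$ for the first word and $0$ for the second. So $\la^b_U(x)=0$ for every source $b$.

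Conversely, let $U$ be leftmost and $x\in U$. We use induction on $|G|$. Let $y$ be the first vertex of $G$. If $x=y$, take $b=y$. Otherwise put $U'=U\setminus\{y\}$, which is leftmost in $G\setminus\{y\}$. By induction, $\la^b_{U'}(x)>0$ for a source $b$ of $G\setminus\{y\}$. If $b$ is a source of $G$, we are done, because $\la^b_{U'}=\la^b_U$.

The remaining case is $b=y^+$. The set $U'\cup\{y\}$ is reduced, whether or not $y$ belongs to $U$. Hence Lemma~\ref{Top} and the linearity of \eqref{knit} give
\[0\le\la^y_{U'\cup\{y\}}(x)=\sum_{y\to z}e(y,z)\la^z_{U'}(x)-\la^{y^+}_{U'}(x).\]
So $\la^z_{U'}(x)>0$ for some arrow $y\to z$. Then $z\in U'$. Since $t(z)=t(y)+1$, the vertex $z$ is a source of $G$, and $\la^z_U(x)=\la^z_{U'}(x)>0$.
\end{proof}

\begin{corollary}\label{Relative}
Let $k<N$ be integers.
\begin{itemize}
\item[$1.$] If $b$ is projective and $t(b)\ge k$, then $R_w\delta_b$ depends only on the coset $W_{S_{<k}}w$.
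\item[$2.$] Let $U\subseteq H_{[k,N)}$ be reduced, and assume that $w(U)$ has no left descent in $S_{<k}$. Then $U$ is leftmost in $H_{[k,N)}$ if and only if every $x\in U$ satisfies $\la_U^b(x)>0$ for some projective $b$ with $t(b)\ge k$.
\end{itemize}
\end{corollary}

\begin{proof}
In the first statement $s(b)\notin S_{<k}$, so $R_u\delta_b=\delta_b$ for $u\in W_{S_{<k}}$. Write $w=uv$ with $v$ minimal in its coset. Then $R_w\delta_b=R_v\delta_b$.

In the second statement, $U$ is leftmost in $H_{[k,N)}$ if and only if it is leftmost in $G=H_{[k-2,N)}$. Only sources of $G$ lying in $U$ can contribute in Proposition~\ref{Leftmost}. The sources of $G$ at times at least $k$ are precisely its projective vertices at those times.
\end{proof}

\section{$P$-closed subcategories and straight subsets}\label{Sec:Straight}

For $D\subseteq\ind\SC$ put $\wD=D\times\Z\subseteq H$.

\begin{definition}
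The set $D$ is \emph{straight} if $\wD_{[k,N)}$ is reduced for all $k<N$. It is \emph{$P$-supported} if it is the complement of $\ind\SX$ for a $P$-closed subcategory $\SX$.
\end{definition}

\begin{proposition}\label{Criterion}
The set $D$ is $P$-supported if and only if it is straight and every $x\in\wD$ satisfies $\la^b_{\wD}(x)>0$ for some projective vertex $b$.
\end{proposition}

\begin{proof}
Define $\mu^b$ on $\wD$ by the rule \eqref{knit} for $U=\wD$ and $z=b$, but take the positive part at each step. By Theorem~\ref{Ladder} and the finiteness of $\SC$, the set $D$ is $P$-supported if and only if every $x\in\wD$ satisfies $\mu^b(x)>0$ for some projective $b$. If $D$ is straight, then $\la^b_{\wD}\ge0$ on $\wD$ by Lemma~\ref{Top}, and so $\mu^b=\la^b_{\wD}$ there. It remains to show that a $P$-supported set is straight.

Fix $k<N$. Let $B$ be the set of projective vertices of time at least $k$. Let $U$ consist of the $x\in\wD_{[k,N)}$ with $\mu^b(x)>0$ for some $b\in B$. We show by induction along $U$ that $U$ is reduced and that $\mu^b=\la^b_U$ on $U$ for all $b\in B$.

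Assume this for $U_{<x}$, where $x\in U$. The functions $\mu^b$ vanish at the earlier vertices of $\wD\setminus U$. Hence $\mu^b(x)=\max(0,\la^b_U(x))$. One of these numbers is positive, so $U_{\le x}$ is reduced by Lemma~\ref{Top}. The same lemma then gives $\la^b_U(x)\ge0$ for all $b\in B$. This completes the induction.

For given $k_0<N$ and sufficiently small $k$ we have $U_{[k_0,N)}=\wD_{[k_0,N)}$. So this set is reduced.
\end{proof}

Let $D$ be straight. Put $w_t=w_t(D)=w(D\times\{t\})$, and define a path $(g_t)_{t\in\Z}$ in $W$ by
\[g_0=1,\qquad g_{t+1}=g_tw_t.\]
The map $\varphi(a)=w_0\gamma(a)$ is an isometry of $W$ with $\varphi(g_t)=g_{t+1}$. It acts on walls through the linear automorphism $\Phi=w_0\gamma$ of $V$.

The sets $\Sep(g_t,g_{t+1})$ are pairwise disjoint. We say that their elements are \emph{crossed at time $t$}, and we denote their union by $\mathcal N(D)$. The map $\Phi$ sends the walls crossed at time $t$ to those crossed at time $t+1$.

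\begin{definition}
Straight sets $D,D'$ are \emph{parallel} if there is $u\in W$ such that
\[w_0(D')=u^{-1}w_0(D)\gamma(u)\qquad\text{and}\qquad\Sep(1,u)\subseteq\mathcal N(D).\]
\end{definition}

In this situation $g'_t=\varphi^t(u)=g_t\gamma^t(u)$ is the path of $D'$ translated by $u$.

\begin{lemma}\label{Parallel}
Parallelism is an equivalence relation. If $D,D'$ are parallel, then $|D|=|D'|$, and $g'_kW_{S_{<k}}=g_kW_{S_{<k}}$ for all $k$.
\end{lemma}

\begin{proof}
The set $\Sep(g_t,g'_t)=\Phi^t\Sep(1,u)$ consists of walls crossed at times within a fixed distance of $t$. By (C1), the two paths therefore cross the same walls. That is, $u\mathcal N(D')=\mathcal N(D)$. Symmetry and transitivity follow from this and (C1).

We have $d(g_0,g_N)=N|D|$ and $d(g'_0,g'_N)=N|D'|$, while $d(g_t,g'_t)$ is constant. Hence $|D|=|D'|$.

For sufficiently small $t<k$ we have $\gamma^t(u)\in W_{S_{<k}}$. Both paths use only generators in $S_{<k}$ between times $t$ and $k$. This gives the last claim.
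\end{proof}

The subspaces $A_t=g_tV_{S_{<t}}$ increase with $t$ and satisfy $\Phi A_t=A_{t+1}$.

\begin{definition}
A straight set $D$ is \emph{anchored} if no wall of $\mathcal N(D)$ lies in $\bigcap_tA_t$.
\end{definition}

The set $\mathcal N(D)$ consists of finitely many $\Phi$-orbits. So if $D$ is anchored, then for each $k$ no wall crossed at a sufficiently late time lies in $A_k$.

\begin{lemma}\label{Anchored}
Every $P$-supported set is anchored.
\end{lemma}

\begin{proof}
A wall crossed at time $t$ has the form $\pm g_t\alpha_s$, where $s=s(x)$ and $x\in\wD$ has time $t$. Choose a projective $b$ with $\la^b_{\wD}(x)>0$. Put $k=t(b)$ and $w=g_k^{-1}g_t$.

If the wall lies in $A_k$, then $ws\in W_{S_{<k}}w$. Corollary~\ref{Relative} gives $R_{ws}\delta_b=R_w\delta_b$. Since $ws>w$ and $\partial$ is injective, it follows that $p_sR_w\delta_b=0$. By Lemma~\ref{Top} this function has a positive value at $x$, a contradiction.
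\end{proof}

Let $D$ be anchored and $k\in\Z$. We define the \emph{greedy path} $(h^k_t)_{t\ge k}$ as follows.
\begin{itemize}
\item $h^k_k$ is the projection of $g_N$ to $g_kW_{S_{<k}}$, for $N\gg0$.
\item $h^k_{t+1}$ is the projection of $g_N$ to $h^k_tW_{S_t}$, for $N\gg0$.
\end{itemize}
None of these cosets has walls crossed at arbitrarily late times. For the first this holds because $D$ is anchored, and the others are finite. So by (C2) each $h^k_t$ is well defined.

For $N\gg0$ the elements $g_k,h^k_k,\dots,h^k_t,g_N$ lie in this order on a geodesic. We also have
\begin{equation}\label{shift}
\varphi(h^k_t)=h^{k+1}_{t+1}.
\end{equation}
By Lemma~\ref{Parallel} and its proof, replacing $(g_t)$ by a parallel path $(g'_t)$ does not change the greedy paths.

\begin{proposition}\label{Unique}
If $D$ is $P$-supported, then $h^0_t=g_t$ for all large $t$. Consequently, parallel $P$-supported sets are equal.
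\end{proposition}

\begin{proof}
By Lemma~\ref{Anchored}, Proposition~\ref{Criterion} and periodicity, there is $T>0$ with the following two properties.
\begin{itemize}
\item[$(i)$] No wall crossed at a time at least $T$ lies in $A_0$.
\item[$(ii)$] Every $x\in\wD$ with $t(x)\ge T$ satisfies $\la^b_{\wD}(x)>0$ for some projective $b$ with $t(b)\ge0$.
\end{itemize}
By $(i)$, the element $h=h^0_0$ is the projection of $g_N$ to $W_{S_{<0}}$ for every $N\ge T$. Since $h^{-1}g_T\le g_T$, there is a leftmost subset $U_1$ of $H_{[0,T)}$ with product $h^{-1}g_T$. For $N>T$ the set
\[U=U_1\cup\wD_{[T,N)}\]
is reduced. Its product is $h^{-1}g_N$, which has no left descent in $S_{<0}$.

We check the positivity condition of Corollary~\ref{Relative} for $U$. For $x\in U_1$ it holds by that corollary applied to $U_1$. Let $x\in U$ have time $t\ge T$. The products of $U_{[0,t)}$ and $\wD_{[0,t)}$ are $h^{-1}g_t$ and $g_t$, and they lie in the same coset of $W_{S_{<0}}$. Hence $\la^b_U(x)=\la^b_{\wD}(x)$ for all projective $b$ with $t(b)\ge0$, and $(ii)$ applies.

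So $U$ is leftmost. This says that the elements $h\,w(U_{[0,t)})$ are the successive projections of $g_N$. Letting $N$ grow, we obtain $h^0_t=g_t$ for $t\ge T$.

If $D'$ is parallel to $D$ and also $P$-supported, then $g'_t=h^0_t=g_t$ for large $t$. Hence $w_t(D')=w_t(D)$ for large $t$, and $D'=D$.
\end{proof}

\begin{proposition}\label{Exists}
Every anchored straight set is parallel to a $P$-supported set.
\end{proposition}

\begin{proof}
Fix $k\le t$ and $N\gg0$, and put $x^k_t=(h^k_t)^{-1}g_N$. The element $x^k_k$ is minimal in the coset $W_{S_{<k}}g_k^{-1}g_N$, which also contains $x^{k-1}_k$. Furthermore, $x^k_{t+1}$ is minimal in $W_{S_t}x^k_t$. By (C3) and induction on $t$ we get
\[x^k_t\le x^{k-1}_t\qquad\text{and}\qquad x^k_t\le g_t^{-1}g_N.\]
For $k\le0$ the integer
\[\varepsilon_k=d(g_0,g_N)-d(h^k_0,g_N)\]
is independent of $N\gg0$, because $\Sep(g_0,h^k_0)$ is finite. The inequalities show that $0\le\varepsilon_{k-1}\le\varepsilon_k$, and that $\varepsilon_{k-1}=\varepsilon_k$ forces $h^{k-1}_0=h^k_0$. Hence there are $u\in W$ and $c\ge0$ with $h^k_0=u$ for all $k\le-c$.

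Put $g'_t=\varphi^t(u)$. By \eqref{shift},
\[h^k_t=g'_t\qquad\text{whenever }t-k\ge c.\]
In particular $u^{-1}\varphi(u)\in W_{S_0}$, so it equals $w_0(D')$ for a unique $D'\subseteq\ind\SC$. Every finite part of $(g'_t)$ is part of a greedy path, so $D'$ is straight. Both $1$ and $u$ lie on geodesics from $g_{-c}$ to $g_N$ for $N\gg0$. Thus $\Sep(1,u)\subseteq\mathcal N(D)$, and $D'$ is parallel to $D$.

Let $x\in\wD'$ have time $t\ge c$. Let $U\subseteq H_{[0,t+1)}$ record the generators used by the greedy path from $h=h^0_0$ to $h^0_{t+1}$. Then $x\in U$. By construction $U$ is leftmost, and $w(U)$ has no left descent in $S_{<0}$. Corollary~\ref{Relative} gives a projective $b$ with $t(b)\ge0$ and $\la^b_U(x)>0$.

The products of $U_{[0,t)}$ and $\wD'_{[0,t)}$ are $h^{-1}g'_t$ and $u^{-1}g'_t$. We have $h\in W_{S_{<0}}$ by definition and $u\in W_{S_{<0}}$ by Lemma~\ref{Parallel}. Therefore $\la^b_{\wD'}(x)=\la^b_U(x)>0$. By periodicity and Proposition~\ref{Criterion}, the set $D'$ is $P$-supported.
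\end{proof}

\section{Dual results and the bijection}\label{Sec:Bijection}

Call $D$ \emph{$I$-supported} if it is the complement of $\ind\SX$ for an $I$-closed subcategory $\SX$. This means that $D$ is $P$-supported in $\SC^{\rm op}$.

Reversing time identifies the quiver of $\SC^{\rm op}$ with the opposite of $H$. By Lemma~\ref{Label} the Coxeter system is unchanged. The path of a subset $D$ is traversed backwards, up to translation. Thus straightness and parallelism have the same meaning for $\SC$ and $\SC^{\rm op}$. The role of $A_t$ is now played by
\[A^*_t=g_tV_{S_{\ge t}}.\]
These subspaces decrease with $t$ and satisfy $\Phi A^*_t=A^*_{t+1}$. We call a straight set $D$ \emph{coanchored} if no wall of $\mathcal N(D)$ lies in $\bigcap_tA^*_t$.

\begin{proposition}[Dual of Lemma~\ref{Anchored} and Propositions~\ref{Criterion}, \ref{Unique} and \ref{Exists}]\label{Dual}
Every $I$-supported set is straight and coanchored. Every coanchored straight set is parallel to exactly one $I$-supported set.
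\end{proposition}

The next lemma connects the two sides.

\begin{lemma}\label{Both}
A straight set is anchored if and only if it is coanchored.
\end{lemma}

\begin{proof}
Put $A^*_\infty=\bigcap_tA^*_t$ and $B_t=A_t\cap A^*_\infty$. The set $S_{<t}\cap S_{\ge t}$ is contained in $S_t\cup S_{t+1}$, so it is finite. Hence $B_t\subseteq A_t\cap A^*_t$ is finite dimensional. We have $B_t\subseteq B_{t+1}=\Phi B_t$, and so all the $B_t$ are equal.

A wall crossed at time $t$ lies in $A_{t+1}$. If it lies in $A^*_\infty$, then it lies in $B_{t+1}=B_k\subseteq A_k$ for every $k$. Thus anchored sets are coanchored. The converse is dual.
\end{proof}

\begin{theorem}\label{Main}
Let $\SC$ be a finite $\tau$-category. For every $P$-closed subcategory $\SX$ there is a unique $I$-closed subcategory $\SX'$ such that $\ind\SC\setminus\ind\SX$ and $\ind\SC\setminus\ind\SX'$ are parallel. The map $\SX\mapsto\SX'$ is a bijection from the $P$-closed to the $I$-closed subcategories, and $|\ind\SX|=|\ind\SX'|$.
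\end{theorem}

\begin{proof}
A $P$-supported set is anchored by Lemma~\ref{Anchored}, and hence coanchored by Lemma~\ref{Both}. By Proposition~\ref{Dual} it is parallel to exactly one $I$-supported set.

Likewise, an $I$-supported set is anchored. By Propositions~\ref{Unique} and \ref{Exists} it is parallel to exactly one $P$-supported set.

By Lemma~\ref{Parallel}, these two assignments are mutually inverse and preserve cardinality.
\end{proof}

\section{Applications to rings, orders and torsion classes}\label{Sec:App}

Let $\SC$ be a Krull--Schmidt exact category with enough projective objects. All morphisms from projective objects to $X$ factor through $\SX$ if and only if $X$ is an admissible quotient of an object of $\SX$. Indeed, one direction is the lifting property. For the other, factor a deflation $P\to X$ with $P$ projective through an object of $\SX$. The second factor is again a deflation, since idempotents split. The dual statement holds for injective objects.

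Suppose now that $\SC$ has enough projective and enough injective objects, and that it is a finite $\tau$-category with the same projective and injective objects as the exact structure. Then $P$-closed means closed under admissible quotients, and $I$-closed means closed under admissible subobjects. So Theorem~\ref{Main} compares these two families.

\begin{corollary}\label{Rings}
Let $\La$ be an artinian ring of finite representation type. For every $i$, the numbers of quotient-closed and of submodule-closed subcategories of $\mmod\La$ with $i$ indecomposable objects are equal.
\end{corollary}

\begin{proof}
The category $\mmod\La$ has enough injective objects and has almost split sequences \cite{A,Y}. For an indecomposable projective $P$ take the complex $0\to\operatorname{rad}P\to P$. For an indecomposable injective $I$ take $I\to I/\operatorname{soc}I\to0$. Together with the almost split sequences, these make $\mmod\La$ a $\tau$-category. Its radical is nilpotent, because the endomorphism ring of a module of finite length is semiprimary.
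\end{proof}

\begin{corollary}\label{Orders}
Let $R$ be a complete discrete valuation ring, and let $\La$ be an $R$-order in a semisimple algebra with finitely many indecomposable lattices. For every $i$, the number of subcategories of $\La$-lattices that have $i$ indecomposable objects and are closed under factor lattices equals the number of those closed under pure sublattices.
\end{corollary}

\begin{proof}
The $\La$-lattices form a $\tau$-category \cite[\S2]{I1}. Its indecomposable projective objects are the summands of $\La$, and its indecomposable injective objects are the summands of $\Hom_R(\La,R)$. It is finite because its morphism modules are finitely generated over $R$. The admissible subobjects are the pure sublattices.
\end{proof}

\begin{corollary}\label{Torsion}
Let $M$ be a support $\tau$-tilting module over a finite dimensional algebra $\La$, and assume that $\Fac M$ has finitely many indecomposable objects. For every $i$, the number of subcategories of the exact category $\Fac M$ that have $i$ indecomposable objects and are closed under admissible quotients equals the number of those closed under admissible subobjects.
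\end{corollary}

\begin{proof}
By \cite[Proposition 2.2]{AIR}, we may replace $\La$ by $\La/\operatorname{ann}M$ and assume that $M$ is a tilting module. Then $\Fac M$ has enough projective objects, namely $\operatorname{add}M$. It has enough injective objects, namely the injective modules. It has almost split sequences by \cite{AS}.

For an indecomposable injective $I$, the minimal left almost split morphism is the epimorphism $I\to I/\operatorname{soc}I$. By the tilting theorem \cite[Chapter VI]{ASS}, the functor $\Hom_\La(M,-)$ identifies $\Fac M$ with a torsion-free class of $\End(M)$-modules, and $\operatorname{add}M$ with the projective modules. In that class the minimal right almost split morphism ending at a projective $P$ is the monomorphism $\operatorname{rad}P\to P$. Hence $\Fac M$ is a finite $\tau$-category with the required projective and injective objects.
\end{proof}

\end{document}
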